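\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\newcommand{\wSU}{\widetilde{\mathrm{SU}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\pp}{\mathsf p}
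\newcommand{\qq}{\mathsf q}

\begin{document}
\title[Geodesics over bounded symmetric domains]{Counting sub-Riemannian geodesics over bounded symmetric domains, and the cut locus of the universal cover of $\SU(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grong and Vasil'ev counted the sub-Riemannian geodesics between two points of the universal cover of $\SU(1,1)$ and found the shortest one. We extend the count to the natural line bundle over an irreducible bounded symmetric domain of any rank $r$. The number of geodesics grows like the $r$-th power of the vertical coordinate $c$, with an explicit coefficient. The rank one rule, which gives two new geodesics for each sheet of conjugate points, holds up to an error $O(|c|^{r-2})$, and its exact form fails for every $r\geq2$. We also solve the minimization problem on the eight-dimensional group $\wSU(2,1)$, where we find all cut times, the cut locus and the distance.
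\end{abstract}
\maketitle

\centerline{\sc Contents}

\qquad 1. Introduction.

\qquad 2. Sub-Riemannian geometry.

\qquad 3. Structure of the line bundle $\cL$ and of the Lie group $\wSU(2,1)$.

\qquad 4. Sub-Riemannian geometry on $\cL$.

\qquad 5. Sub-Riemannian geometry on $\SU(2,1)$ and $\wSU(2,1)$.

\qquad 6. Proofs of main results.

\section{Introduction}

Two points of a sub-Riemannian manifold may be joined by many geodesics, however close they are. One wants to know how many there are, and which is the shortest. Most known answers concern nilpotent groups. On the Heisenberg group the number of geodesics grows linearly with the vertical coordinate of the endpoint \cite{BGG}. Lerario and Rizzi \cite{LR} proved linear upper and lower bounds on all contact Carnot groups.

A semisimple Lie group carries a sub-Riemannian structure defined by its Cartan decomposition. In dimension three, Boscain and Rossi \cite{BR} found its cut locus on $\SU(2)$, $\mathrm{SO}(3)$ and $\mathrm{SL}(2,\R)$. Grong and Vasil'ev \cite{GV} answered both questions on the universal cover $\wSU(1,1)$. They showed that a point lying beyond $\kappa$ even conjugate loci is reached by $2\kappa+1$ geodesics, and they computed the distance and the cut locus. Wang \cite{W} obtained the distance on the circle bundle over the complex ball. For groups of higher dimension, reduction by symmetry was developed in \cite{ADS,DS}, and \cite{ADS} gives the shortest curves to block diagonal elements of $\SU(3)$.

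There are two ways to continue from $\wSU(1,1)$, and we follow both.

First, $\wSU(1,1)$ is a line bundle over the unit disk. We replace the disk by any irreducible bounded symmetric domain, of rank $r$. The total space is still contractible and contact, and a generic pair of points is joined by finitely many geodesics. Theorem~\ref{count} shows that their number is
$$2\kappa+1+O(|c|^{r-2})=V|c|^r+O(|c|^{r-1}).$$
Here $c$ is the vertical coordinate, $\kappa$ counts explicit thresholds below $|c|$, and $V$ is given in closed form. Thus the linear growth found in \cite{BGG,GV,LR} does not persist in higher rank. We also show that the exact formula $2\kappa+1$ holds at all regular points if and only if $r=1$.

Second, $\wSU(1,1)$ is the first of the groups $\wSU(n,1)$. Theorem~\ref{cut} gives all length minimizers on $\wSU(2,1)$, whose distribution has rank four and corank four. A geodesic which is not contained in a copy of $\wSU(1,1)$ is minimizing exactly until it meets a point with non-trivial isotropy. Rizzi and Serres \cite{RS} raised the corresponding question for free step two Carnot groups. The main step of our proof compares the Morse indices of variations which are even and odd under time reversal. We prove this comparison only for $n=2$, and we do not determine the cut locus of $\wSU(n,1)$ for $n\geq3$.

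Section 2 recalls the general facts that we need, and Section 3 introduces coordinates. The number of geodesics is treated in Section 4, and the distance and the cut locus in Section 5. The longer proofs are collected in Section 6.

\section{Sub-Riemannian geometry}

\subsection{Sub-Riemannian manifolds}
We refer to \cite{ABB,Mon} for background. A {\it geodesic} is a normal geodesic parametrized on $[0,1]$ with constant speed, and $d$ is the Carnot--Carath\'eodory distance. On a homogeneous manifold any two points are joined by a length minimizer. If the distribution has step two, as it does here, then every minimizer is a normal geodesic \cite{ABB}. As in \cite{GV}, the {\it cut locus} is the set of points reached by more than one minimizer. The {\it conjugate locus} is the set of critical values of the exponential map.

\subsection{Structures defined by a Cartan decomposition}
Let $G$ be a simply connected, non-compact simple Lie group with Cartan decomposition $\fg=\fk\oplus\fp$. Let $K$ be the connected subgroup with Lie algebra $\fk$, and let $B$ be a positive multiple of the Killing form. Left translation of $(\fp,B)$ defines a sub-Riemannian structure, on which $K$ acts isometrically by conjugation. The geodesics from the identity are
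\begin{equation}\label{geo}
t\mapsto\Exp(tM)=e^{tM}e^{-tA},\qquad M=A+P,\quad A\in\fk,\quad P\in\fp,
\end{equation}
see \cite{Mon} or \cite[Theorem 3]{GV}. Such a curve is analytic, its control is $e^{t\ad A}P$, and its length is $B(P,P)^{1/2}$.

\section{Structure of the line bundle $\cL$ and of the Lie group $\wSU(2,1)$}

\subsection{The line bundle $\cL$}\label{bundle}
Suppose that $G/K$ is Hermitian of rank $r$, so that $\fk=\fk_s\oplus\R Z$ with $\fk_s=[\fk,\fk]$ and $Z$ central in $\fk$. We use the polydisk theorem and the description of the restricted roots, see \cite[Chapter VIII]{Hel} and \cite{Moo}. There are $r$ commuting copies of $\mathfrak{su}(1,1)$ in $\fg$, with bases $X_j,Y_j\in\fp$ and $Z_j\in\fk$ corresponding to
$$\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad\begin{pmatrix}-i&0\\0&i\end{pmatrix}.$$
After scaling $Z$, the element $Z-\sum Z_j$ commutes with all of them. Every permutation of the $X_j$ is induced by $K$. Every $W\in\fp$ is $K$-conjugate to a unique $\sum\rho_jX_j$ with $\rho_1\geq\dots\geq\rho_r\geq0$. We call $W$ {\it regular} if all these inequalities are strict. In that case the stabilizer of $\sum\rho_jX_j$ in $K$ fixes every $X_j$, and hence every $Y_j=\frac12[Z,X_j]$. We write
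$$w_j=\sinh\rho_j,\qquad C_j=\sqrt{1+w_j^2}.$$

Normalize $B$ by $B(X_j,X_j)=1$. The functional $B(Z,\cdot)$ integrates to a homomorphism $\vartheta:K\to\R$, whose kernel $K_s$ has Lie algebra $\fk_s$. Put
$$\cL=G/K_s\cong\R\times\fp,\qquad e^WhK_s\mapsto(c,W)=(\vartheta(h),W),\quad h\in K.$$
The structure on $G$ descends to a $G$-invariant contact sub-Riemannian structure on $\cL$. Conjugation by $h\in K$ becomes $(c,W)\mapsto(c,\Ad_hW)$. For $G=\wSU(1,1)$ we have $\cL=G$, and $c$, $w_1$ are the quantities $c$, $|w|$ of \cite{GV}.

\subsection{The Lie group $\wSU(2,1)$}\label{group}
Let $\SU(2,1)$ preserve the form $\langle x,x\rangle=-|x_0|^2+|x_1|^2+|x_2|^2$, and put $B(X,Y)=\frac12\tr XY$. A point of $\wSU(2,1)$ is a matrix $g\in\SU(2,1)$ together with a value of $\log g_{00}$. The action of $K$ is that of $\U(2)$ by conjugation with the matrices $\mathrm{diag}(1,h)$. On $\fp\cong\C^2$ it is the standard action.

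We call an element of the group or of its Lie algebra {\it cyclic} if $\mathbf e=(1,0,0)^T$ is a cyclic vector for it. A cyclic element has trivial stabilizer in $\U(2)$. Any other element is fixed by a circle, which rotates the orthogonal complement of the cyclic span of $\mathbf e$. The set of non-cyclic points is
$$\Sigma=\{g\in\wSU(2,1)\,|\,\det(\mathbf e,g\mathbf e,g^2\mathbf e)=0\}.$$
Every cyclic $M\in\mathfrak{su}(2,1)$ is conjugate to a unique symmetric matrix
\begin{equation}\label{normal}
M=\begin{pmatrix}i\mu_0&u_1&u_2\\u_1&i\mu_1&0\\u_2&0&i\mu_2\end{pmatrix},\qquad\mu_1<\mu_2,\quad u_1,u_2>0,\quad\mu_0=-\mu_1-\mu_2.
\end{equation}
The next lemma adapts the description of the orbit space of $\SU(n)$ in \cite{ADS}.

\begin{lemma}\label{orbits}
The space $(\wSU(2,1)\setminus\Sigma)/\U(2)$ is contractible. Its points are determined by $\log g_{00}$ and $\tr g$.
\end{lemma}

\begin{proof}
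A cyclic $g$ has a unique conjugate with $g_{20}=0$, $g_{10}>0$ and $g_{21}>0$. Such matrices are exactly the products
$$\begin{pmatrix}z&\sqrt{|z|^2-1}&0\\\sqrt{|z|^2-1}&\bar z&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&\zeta&-\sqrt{1-|\zeta|^2}\\0&\sqrt{1-|\zeta|^2}&\bar\zeta\end{pmatrix}$$
with $|\zeta|<1<|z|$. So $(\log z,\zeta)$ identifies the quotient with the product of a half-plane and a disk. Since $|z|>1$, the equation $\tr g=z+\bar z\zeta+\bar\zeta$ determines $\zeta$.
\end{proof}

\subsection{Some notation}\label{notation}
Let $i\lambda_0,i\lambda_1,i\lambda_2$ be the eigenvalues of \eqref{normal}. The polynomials $\pp(x)=\prod(x-\lambda_k)$ and $\qq(x)=(x-\mu_1)(x-\mu_2)$ satisfy
\begin{equation}\label{weyl}
\frac{\pp(x)}{\qq(x)}=x-\mu_0+\frac{u_1^2}{x-\mu_1}+\frac{u_2^2}{x-\mu_2}.
\end{equation}
Suppose that the $\lambda_k$ are distinct. With $(k,l,m)$ a cyclic permutation of $(0,1,2)$, put
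$$\delta=\frac{\mu_2-\mu_1}2,\quad\theta_k=\frac{\lambda_l-\lambda_m}2,\quad e_k=\frac{\qq(\lambda_k)}{\pp'(\lambda_k)},\quad\mathbf x_k=\Big(\frac{u_1}{\lambda_k-\mu_1},\frac{u_2}{\lambda_k-\mu_2}\Big)^T.$$
Then $\sum e_k=1$, the eigenvectors are $\mathbf v_k=(1,-i\mathbf x_k)$, and the spectral projections are $\Pi_k=e_k\mathbf v_k\mathbf v_k^T$. For real $\lambda_k$ we have $\langle\mathbf v_k,\mathbf v_k\rangle=-1/e_k$. By \eqref{weyl}, an odd number of roots lies in $(\mu_1,\mu_2)$, and an even number on each side of this interval. We can therefore number the roots so that one of the following holds:
\begin{itemize}
\item[(I)] $\mu_1<\lambda_1<\lambda_0<\lambda_2<\mu_2$;
\item[(II)] $\lambda_0<\lambda_1<\mu_1<\lambda_2<\mu_2$, or $\mu_1<\lambda_2<\mu_2<\lambda_1<\lambda_0$;
\item[(III)] $\lambda_0=\bar\lambda_1\notin\R$ and $\mu_1<\lambda_2<\mu_2$.
\end{itemize}
In cases (I) and (II), $e_0>0$ and $e_1,e_2<0$. In all cases $\langle\mathbf v_0,\mathbf v_0\rangle\leq0$.

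\section{Sub-Riemannian geometry on $\cL$}

\subsection{Geodesics}\label{branches}
The geodesics of $\cL$ from the origin are the projections of those curves \eqref{geo} whose covector annihilates $\fk_s$. This means that $A=aZ$. Up to the action of $K$ we may take $P=\sum v_jX_j$ with $v_j\geq0$. Then \eqref{geo} is a product of $r$ geodesics of $\wSU(1,1)$ with a common value of $a$. This reduction to a polydisk is familiar from magnetic flows, see \cite{Bim}.

Put $\omega_j^2=a^2-v_j^2$. Let $T_j$ be the value at $t=1$ of the continuous argument of $\cos\omega_jt+ia\omega_j^{-1}\sin\omega_jt$. The formulas of \cite[Section 4.1]{GV} show that, up to the order of the $w_j$, the endpoint satisfies
\begin{equation}\label{system}
w_j=v_j\Big|\frac{\sin\omega_j}{\omega_j}\Big|,\qquad c=\sum_{j=1}^r(a-T_j).
\end{equation}
Since the argument has derivative $a/(1+v_j^2\omega_j^{-2}\sin^2\omega_jt)$, the term $a-T_j$ has the sign of $a$ when $v_j>0$. It vanishes when $v_j=0$. Changing the sign of $a$ changes that of $c$, so let $a>0$.

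For one factor, with $w>0$ and $C=\sqrt{1+w^2}$, the first equation reads
$$a^2=y(\omega):=\omega^2+w^2\omega^2/\sin^2\omega.$$
As a function of $\omega^2\in(-\infty,\pi^2)$, the right side increases from $-\infty$ to $\infty$. This gives an analytic {\it branch} $T^0(a)\in(0,\pi)$, defined for all $a>0$.

On $I_k=(k\pi,(k+1)\pi)$, $k\geq1$, the function $y$ is strictly convex, because $\omega^2/\sin^2\omega$ is logarithmically convex. It tends to $\infty$ at both ends. Write $\alpha=\sqrt y$, and let $a_k(w)=\alpha(\omega_*)$ be its minimum. On $I_k$ we have
\begin{equation}\label{basic}
k\pi C<a_k(w)\leq(k+\tfrac12)\pi C,\qquad T\in I_k,\qquad\cos T=\frac{\cos\omega}C,\qquad\frac{dT}{d\omega}=\frac{|\sin\omega|}{\sqrt{w^2+\sin^2\omega}}.
\end{equation}
The two sides of $\omega_*$ give two branches $T^{k,-}(a)\leq T^{k,+}(a)$, defined for $a\geq a_k(w)$. We put $a_0(w)=0$.

\subsection{Number of geodesics}
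Let $W$ be regular and let $\mathbf k\in\mathbb N_0^r\setminus\{0\}$. Let $j$ be the first index for which $a_{k_j}(w_j)$ is largest. For $i\neq j$ choose a branch $T_i(a)$ belonging to $w_i$ and $k_i$. This is a choice $\varepsilon$ of one sign for every $i\neq j$ with $k_i\geq1$. Define
\begin{equation}\label{curve}
f_{\mathbf k,\varepsilon}(\omega)=r\alpha(\omega)-T(\omega)-\sum_{i\neq j}T_i(\alpha(\omega)),\qquad\omega\in I_{k_j},
\end{equation}
where $\alpha$ and $T$ are taken with $w=w_j$. This function is continuous and tends to $\infty$ at both ends. We call its minimum $\sigma_{\mathbf k,\varepsilon}(W)$ a {\it threshold}, and put
$$\kappa(c,W)=\#\{(\mathbf k,\varepsilon)\,|\,\sigma_{\mathbf k,\varepsilon}<|c|\}+\tfrac12\#\{(\mathbf k,\varepsilon)\,|\,\sigma_{\mathbf k,\varepsilon}=|c|\}.$$
Let $N(c,W)$ be the number of geodesics from the origin to $(c,W)\neq(0,0)$.

\begin{theorem}\label{count}
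\begin{itemize}
\item[(a)] If $c=0$, the geodesic is unique. If $W=0$, there are uncountably many geodesics, and they form countably infinitely many classes modulo $K$. If $W\neq0$, there are finitely many classes.
\item[(b)] There is a constant $D_r$, depending only on $r$, such that $N\leq D_r\kappa+1<\infty$ for all regular $W$. For each regular $W$ we have $N\geq2\kappa+1$ outside a discrete set of values of $c$.
\item[(c)] For fixed regular $W$ and $|c|\to\infty$,
$$N=2\kappa+1+O(|c|^{r-2})=V(W)|c|^r+O(|c|^{r-1}),$$
where
$$V(W)=\frac{(2/\pi)^r}{(r-1)!}\sum_{S\subseteq\{1,\dots,r\}}\frac{(-1)^{r-|S|}}{r-\sum_{j\in S}C_j^{-1}}>0.$$
\item[(d)] If $r=1$, then $N=2\kappa+1$ for all $W\neq0$. If $r\geq2$, there are a regular $W$ and an interval of values of $c$ on which $N\geq2\kappa+3$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{proofcount}.

\begin{remark}\label{rankone}
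For $r=1$ the derivative of \eqref{curve} is
$$\frac{w^2(1-\omega\cot\omega)}{|\sin\omega|\sqrt{w^2+\sin^2\omega}}.$$
So the minimum is attained where $\tan\omega=\omega$, and the thresholds are those of \cite[Proposition 2]{GV}. The first statement in (d) is that proposition. In this case $V=2/(\pi(C_1-1))$.
\end{remark}

\begin{remark}
If the largest $a_{k_j}(w_j)$ is attained only once, then $(\sigma_{\mathbf k,\varepsilon},W)$ is a conjugate point. Otherwise the inverse function theorem would give nearby geodesics with the same $W$ and a smaller $c$, that is, smaller values of $f_{\mathbf k,\varepsilon}$. Thus $\kappa$ counts sheets of the conjugate locus.
\end{remark}

\section{Sub-Riemannian geometry on $\SU(2,1)$ and $\wSU(2,1)$}

\subsection{The cut locus}
Every complex line in $\fp$ generates a subgroup of $\wSU(2,1)$ isomorphic to $\wSU(1,1)$. We call these subgroups {\it planar}. If $M$ is not cyclic, the control of \eqref{geo} stays in a complex line, so the curve is a geodesic of a planar subgroup. Put
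$$\cU=\{M\in\mathfrak{su}(2,1)\,|\,\Exp(tM)\notin\Sigma\text{ for }0<t\leq1\}.$$

\begin{theorem}\label{cut}
\begin{itemize}
\item[(a)] The map $\Exp:\cU\to\wSU(2,1)\setminus\Sigma$ is an analytic diffeomorphism. For $M\in\cU$, the geodesic \eqref{geo} is the only minimizer to $\Exp M$.
\item[(b)] If $M$ is cyclic, then $\Exp(tM)\in\Sigma$ for some $t>0$. The first such $t$ is both the cut time and the first conjugate time.
\item[(c)] Planar subgroups are isometrically embedded. In particular, the geodesics in them have the same cut times as in $\wSU(1,1)$.
\item[(d)] The cut locus from the identity consists of $K\setminus\{1\}$ and of the points of $\Sigma$ which belong to no planar subgroup. Each of its points is reached by a circle of minimizers.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{proofcut}.

\subsection{The distance}
\begin{corollary}
If $g\in\wSU(2,1)\setminus\Sigma$, then $d(1;g)^2=u_1^2+u_2^2$, where \eqref{normal} is the unique element of $\cU$ of that form satisfying
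$$g_{00}=e^{-i\mu_0}\sum_ke_ke^{i\lambda_k},\qquad\tr g=g_{00}-\sum_k\sum_{j=1}^2\frac{e_ku_j^2e^{i(\lambda_k-\mu_j)}}{(\lambda_k-\mu_j)^2}.$$
The first equation includes the value of the logarithm, continued along $tM$. Both right sides are extended by continuity to multiple roots. The distance is analytic off $\Sigma$, and is given on $\Sigma$ by continuity. On $\SU(2,1)$, it is the minimum over the values of $\log g_{00}$.
\end{corollary}

\begin{proof}
Insert $e^M=\sum e^{i\lambda_k}\Pi_k$ in \eqref{geo}, and apply Lemma~\ref{orbits} and Theorem~\ref{cut}(a). The last statement follows by lifting curves.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{count}}\label{proofcount}
\subsubsection{Explanation of the proof}
If $c=0$ and $W\neq0$, then $a=0$ and $P=W$. So assume that $c>0$, and that $W=\sum\rho_jX_j$.

Every solution $(a,v_1,\dots,v_r)$ of \eqref{system} gives a geodesic to $(c,W)$, after a rotation in each factor. Every geodesic to $(c,W)$ is the image of one of these under an element of $K$, which must then fix $W$. If $W$ is regular, such an element fixes all $X_j$ and $Y_j$, and the rotations are uniquely determined. Hence $N$ is the number of solutions of \eqref{system}.

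For regular $W$, these are the solutions of $\sum(a-T_j^0(a))=c$ and of the equations $f_{\mathbf k,\varepsilon}(\omega)=c$. Different triples $(\mathbf k,\varepsilon,\omega)$ give different geodesics unless $\omega=\omega_*$. We will show that each equation has boundedly many solutions, and that all but $O(c^{r-2})$ of them have the number predicted by $\kappa$.

\subsubsection{Proof of (a) and (b)}
If $w_j=0$, then either $v_j=0$, or $\omega_j=T_j=k_j\pi<a$. So for $W=0$ there are countably many solutions. They include $a=c+k\pi$, $\omega_1=k\pi$, $v_2=\dots=v_r=0$ for every $k\geq1$. Each of them has an infinite $K$-orbit.

If $w_1>0$, then \eqref{basic} gives $c\geq a-T_1>a(1-C_1^{-1})-\pi$. Thus $a$ is bounded in terms of $c$ and $W$, and only finitely many branches occur. For each choice of branches, $\sum(a-T_j(a))$ is analytic in the interior of a half-line and tends to $\infty$. It is therefore not constant on any interval.

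For $k_j\geq1$, use $\omega_j-k_j\pi$ and $T_j-k_j\pi\in[0,\pi]$ as variables, and regard $k_j$ as a real parameter. Then \eqref{system} involves only polynomials, the exponential function, and trigonometric functions on a bounded interval. Its solution sets form a family definable in the o-minimal structure $\R_{\mathrm{an},\exp}$, with parameters $\mathbf k$, $c$ and $w_j$. In such a family the number of connected components is bounded \cite{DM}. Each component is a point, by the previous paragraph. So each equation has a number of solutions bounded in terms of $r$.

This proves (a). The bound $N\leq D_r\kappa+1$ also requires that $\mathbf k=0$ contribute exactly one solution. For one factor, the function $a-T^0(a)$ tends to $0$ as $a\to0$ and to $\infty$ as $a\to\infty$. Differentiating $C\cos T=\cos\omega$ and $a^2=y(\omega)$, we find that its derivative is
$$\frac{v^2}{v^2+\psi},\qquad\frac1\psi=\frac{1-\omega\cot\omega}{\omega^2}=\sum_{n\geq1}\frac2{n^2\pi^2-\omega^2}>0\quad(\omega^2<\pi^2).$$
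So the sum of these functions takes the value $c$ exactly once.

If $\sigma_{\mathbf k,\varepsilon}<c$, then $f_{\mathbf k,\varepsilon}=c$ has at least two solutions, and if $\sigma_{\mathbf k,\varepsilon}=c$ it has at least one. Hence $N\geq2\kappa+1$ unless $c$ is one of the numbers $f_{\mathbf k,\varepsilon}(\omega_*)$. These form a discrete set.

\subsubsection{Proof of (c)}
The implied constants below depend only on $W$.

\begin{lemma}\label{slow}
Fix $w>0$. On any branch with index $k\geq0$, and for large $a\geq a_k(w)+1$, both $dT/da$ and $d^2T/da^2$ are $O(a^{-1/2})$, uniformly in $k$.
\end{lemma}

\begin{proof}
For large $a$ we have $\omega\geq3$, and $v^2=a^2w^2/(w^2+\sin^2\omega)\asymp a^2$. Moreover,
\begin{equation}\label{derivs}
\begin{aligned}
y'&=2\omega+2v^2(\omega^{-1}-\cot\omega),\\
y''&=2+4v^2(\omega^{-1}-\cot\omega)^2+2v^2(\sin^{-2}\omega-\omega^{-2})\asymp a^2/\sin^2\omega,
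\end{aligned}
\end{equation}
where $\sin^{-2}\omega$ means $1/\sin^2\omega$. If $|\sin\omega|\leq\frac12$, then $|y'|\gtrsim a^2/|\sin\omega|$, because $\omega\leq a$. Otherwise $k\geq1$ and $a\asymp a_k$. Convexity then gives
$$(y')^2\geq2(a^2-a_k^2)\inf_{I_k}y''\gtrsim a^3.$$
In both cases $|y'|\gtrsim a^{3/2}/|\sin\omega|$. Therefore
$$\frac{d\omega}{da}=\frac{2a}{y'}\qquad\text{and}\qquad\frac{d^2\omega}{da^2}=\frac2{y'}-\frac{4a^2y''}{(y')^3}$$
are $O(a^{-1/2})$. The first two derivatives of $T$ with respect to $\omega$ are bounded, by \eqref{basic}.
\end{proof}

Put $a_{\mathbf k}=\max_ja_{k_j}(w_j)$ and $\Phi(x)=r\max_jC_jx_j-\sum x_j$. By \eqref{basic},
\begin{equation}\label{approx}
f_{\mathbf k,\varepsilon}=\pi\Phi(\mathbf k)+r(\alpha-a_{\mathbf k})+O(1),\qquad\sigma_{\mathbf k,\varepsilon}=\pi\Phi(\mathbf k)+O(1).
\end{equation}
Let $c$ be large, and let $L$ be a sufficiently large constant. Every solution has $a\geq c/r$. If $\pi\Phi(\mathbf k)>c+L$, then $\sigma_{\mathbf k,\varepsilon}>c$ and there is no solution.

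If $\pi\Phi(\mathbf k)<c-L$, then $\sigma_{\mathbf k,\varepsilon}<c$, and $f_{\mathbf k,\varepsilon}<c$ wherever $\alpha\leq a_{\mathbf k}+1$. For $a\geq\max(a_{\mathbf k}+1,c/r)$, Lemma~\ref{slow} shows that $f_{\mathbf k,\varepsilon}$ increases with $a$. So there is exactly one solution on each side of $\omega_*$.

Now let $|\pi\Phi(\mathbf k)-c|\leq L$, so that $a_{\mathbf k}$ is large. Suppose first that $a_{k_i}(w_i)\leq a_{\mathbf k}-1$ for all $i\neq j$. Write $f=r\alpha-T-U(\alpha)$, where $U'$ and $U''$ are $O(a^{-1/2})$ by Lemma~\ref{slow}. At a critical point of $f$ we have $0<\alpha'=T'/(r-U')\leq2$. By \eqref{derivs}, $\alpha''=(y''-2\alpha'^2)/(2\alpha)\gtrsim a$ there. Consequently
$$f''=(r-U')\alpha''-U''\alpha'^2-T''>0.$$
Thus $f$ has only one critical point. The number of solutions is $2$, $1$ or $0$ according as $\sigma_{\mathbf k,\varepsilon}$ is less than, equal to or greater than $c$. None of them is shared with another $\varepsilon$.

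For each remaining $\mathbf k$ there are $i\neq j$ with
$$C_ik_i-C_jk_j=O(1),\qquad rC_jk_j-\sum_lk_l=c/\pi+O(1).$$
As a linear system for $(k_i,k_j)$, this has determinant $rC_iC_j-C_i-C_j>0$. The other coordinates of $\mathbf k$ are $O(c)$. So there are $O(c^{r-2})$ such $\mathbf k$, and each contributes $O(1)$ to $N$ and to $\kappa$. This proves the first formula in (c).

For the second one we count lattice points in dilates of the polytope $E=\{x\in\R_+^r\,|\,\Phi(x)\leq1\}$. There are $2^{r-1}$ choices of $\varepsilon$ when all $k_j$ are positive. Hence \eqref{approx} gives
$$\kappa=2^{r-1}\operatorname{vol}(E)(c/\pi)^r+O(c^{r-1}).$$
The map $s\mapsto s/(r-\sum s_j)$ sends the box $\prod[0,C_j^{-1}]$ bijectively onto $E$. Its Jacobian is
$$\frac r{(r-\sum s_j)^{r+1}}=\frac1{(r-1)!}\,\partial_1\cdots\partial_r\frac1{r-\sum s_j}.$$
Integration over the box gives the stated value of $V(W)$.

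\subsubsection{Proof of (d)}
By Remark~\ref{rankone} we may assume $r\geq2$. Fix $w_2>\dots>w_r>0$, and take $\mathbf k=(1,k,0,\dots,0)$ with $k$ large. The function $a_1(w)$ is continuous and strictly increasing. So we can choose $w_1$ with $a_1(w_1)=a_k(w_2)=:a_*$, and then $w_1\asymp a_*$. The branches of the first two factors satisfy
$$T_j^{\pm}(a)=T_j(a_*)\pm\beta_j\sqrt{a-a_*}+O(a-a_*),\qquad\beta_j^2=\frac{4a_*T'(\omega_*)^2}{y''(\omega_*)}.$$
For the first factor, $T'\leq1/w_1$ and $y''\geq v^2\geq w_1^2$, so $\beta_1^2\lesssim a_*^{-3}$. For the second one, $y'(\omega_*)=0$ forces $|\sin\omega_*|>\frac12$, so $\beta_2^2\gtrsim a_*^{-1}$ by \eqref{derivs}. Fix $k$ so large that $\beta_2>\beta_1$.

With the sign $+$ in the second factor, $f_{\mathbf k,\varepsilon}$ now has a strict local maximum at $\omega_*$. It therefore takes each value slightly below this maximum at least four times. The argument for the lower bound in (b) gives $N\geq2\kappa+3$ on an interval.\qed

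\subsection{Proof of Theorem \ref{cut}}\label{proofcut}
\subsubsection{Explanation of the proof and notation}
We use Hadamard's covering argument, a standard way of proving optimality \cite{ABB}. Its main hypothesis is the absence of critical points in $\cU$. To check it, we split the second variation into two parts by time reversal. One part can degenerate only on $\Sigma$. We then show that the index of the other part is not larger.

Let $M=A+P$ be cyclic, and write $Y_\fk$ for the $\fk$-component of $Y\in\fg$. We have
\begin{equation}\label{star}
e^{-t\ad M}Y\in\fk\ \text{ for all }t\in[0,1]\quad\Longrightarrow\quad Y=0.
\end{equation}
Indeed, differentiation shows that such a curve commutes with $P$ and equals $e^{-t\ad A}Y$. So $Y$ commutes with the vectors $e^{t\ad A}P$, which span $\fp$ over $\C$.

The derivative of $M\mapsto\Exp(tM)$ in the direction $Y$ is $e^{tM}\Xi_Y(t)e^{-tA}$, where
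$$\Xi_Y(t)=\int_0^t\big(e^{-s\ad M}Y-e^{-s\ad A}Y_\fk\big)\,ds.$$
By \eqref{star}, the map $Y\mapsto\Xi_Y$ is injective. Define
$$\cD=\{\Xi\in H^1_0([0,1],\fg)\,|\,\dot\Xi+[M,\Xi]\in\fp\},\qquad Q_M(\Xi,\Xi')=\int_0^1B(\dot\Xi+[M,\Xi],\dot\Xi')\,dt.$$
The form $Q=Q_M$ is symmetric. The map $\Xi\mapsto v=\dot\Xi+[M,\Xi]$ identifies $\cD$ with the kernel of
$$L^2([0,1],\fp)\to\fg,\qquad v\mapsto\int_0^1e^{t\ad M}v\,dt.$$
This map is onto by \eqref{star}, so $\cD$ depends continuously on $M$. Also, $Q(\Xi,\Xi)=\|v\|^2-\int B(v,[M,\Xi])\,dt$ is a compact perturbation of $\|v\|^2$. It depends continuously on $M$, and is positive definite for small $M$.

\begin{lemma}\label{kernel}
The kernel of $Q_M$ is $\{\Xi_Y\,|\,Y\in\ker d_M\Exp\}$. If $Q_M\geq0$, then no $tM$ with $0<t<1$ is a critical point of $\Exp$.
\end{lemma}

\begin{proof}
By the description of $\cD$, an element $\Xi\in\cD$ is in the kernel if and only if $\Theta=e^{-t\ad M}Y-\dot\Xi$ takes values in $\fk$ for some $Y$. In that case $\dot\Theta+[M,\Theta]=-\dot v$ takes values in $\fp$, so $\Theta=e^{-t\ad A}\Theta(0)$. Since $\dot\Xi(0)\in\fp$, we get $\Theta(0)=Y_\fk$ and $\Xi=\Xi_Y$. Conversely, for $\Xi_Y$ we have $v(0)\in\fp$ and $\dot v=-[P,e^{-t\ad A}Y_\fk]\in\fp$. So $\Xi_Y$ is in the kernel whenever $\Xi_Y(1)=0$.

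An element of the kernel of $Q_{tM}$, rescaled to $[0,t]$ and extended by zero, is a null vector of $Q_M$. If $Q_M\geq0$, it belongs to the kernel of $Q_M$. It is then analytic, and hence zero.
\end{proof}

\subsubsection{Time reversal}
Let $M$ have the form \eqref{normal}. Since $M^T=M$, the involution $\iota\Xi(t)=\Xi(1-t)^T$ preserves $\cD$ and $Q$. Its eigenspaces $\cD^+$ and $\cD^-$ are $Q$-orthogonal.

\begin{lemma}\label{plus}
If $M\in\cU$, then $Q$ is positive definite on $\cD^+$.
\end{lemma}

\begin{proof}
By continuity along $tM$, it suffices to show that $Q$ is non-degenerate on $\cD^+$ when $\Exp M\notin\Sigma$. Let $\Xi_Y\in\cD^+$ be in the kernel. The identity $\dot\Xi_Y(t)=-\dot\Xi_Y(1-t)^T$ reads
$$e^{-t\ad M}(Y+e^{\ad M}Y^T)=e^{-t\ad A}(Y_\fk+e^{\ad A}Y_\fk^T).$$
By \eqref{star}, both sides vanish. So $\tr(M^nY)=0$ for all $n$, and $Y_\fk$ has zero diagonal. Thus the derivatives of $\pp$, $\mu_1$ and $\mu_2$ in the direction $Y$ vanish. By \eqref{weyl}, so do those of $u_1$ and $u_2$. Hence $Y=[X,M]$ for some $X\in\fk$. Now $d_M\Exp(Y)=0$ says that $X$ stabilizes $\Exp M$, so $X=0$.
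\end{proof}

Put $F(\theta)=\theta^{-1}-\cot\theta$ and $\varphi(\theta)=\theta F(\theta)$. For a real $2\times2$ matrix $L$, define
\begin{equation}\label{h}
h(L)=\varphi(\delta)L_{12}^2-\sum_{k}e_le_m\varphi(\theta_k)(\mathbf x_l^TL\mathbf x_m)^2,\qquad\Delta=h\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
We call $M$ {\it generic} if the $\lambda_k$ are distinct, and $\varphi(\delta)$, $\varphi(\theta_k)$ and $\Delta$ are finite and non-zero. The next lemma is proved in Section~\ref{algebra}.

\begin{lemma}\label{key}
If $M$ is generic and $\Delta<0$, then $h(L)<0$ for some symmetric $L$.
\end{lemma}

\begin{lemma}\label{index}
Generic $M$ are dense. For generic $M$,
$$\ind Q|_{\cD^-}\leq\ind Q|_{\cD^+}\qquad\text{and}\qquad\nu\leq\ind Q|_{\cD^+}+1,$$
where $\nu=\lfloor\delta/\pi\rfloor-\sum_k\sgn(e_k)\lfloor|\theta_k|/\pi\rfloor$. The sum is omitted in case (III).
\end{lemma}

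\begin{proof}
For $\xi\in2\pi\mathbb Z\setminus\{0\}$, put $R_\xi=1+\ad M/(i\xi)$ on $\fg_\C$ and $S_\xi=1+\ad A/(i\xi)$ on $\fk_\C$. Both are invertible when $\varphi(\delta)$ and the $\varphi(\theta_k)$ are finite. Let $\cF$ consist of all $\eta=\sum_{\xi\neq0}\eta_\xi e^{i\xi t}\in L^2([0,1],\fg)$ with $R_\xi\eta_\xi\in\fp_\C$. On $\cF$ define
$$Q(\eta,\eta')=\sum_\xi B(R_\xi\eta_\xi,\eta'_{-\xi}),\qquad\ev\eta=\sum_\xi(\eta_\xi)_\fk\in\fk.$$
The last series converges absolutely, since $(\eta_\xi)_\fk=O(|\eta_\xi|/|\xi|)$. If $\Xi=\int_0^t\eta$, then $\eta\in\cF$ means that $(\dot\Xi+[M,\Xi])_\fk$ is constant. Its value at $t=0$ is $\ev\eta$. Thus $\Xi\mapsto\dot\Xi$ identifies $(\cD,Q)$ with $(\ker\ev,Q)$.

The involution extends to $\cF$ by $(\iota\eta)_\xi=-\eta_{-\xi}^T$. The Hilbert transform $\eta_\xi\mapsto i\sgn(\xi)\eta_\xi$ preserves $Q$ and anticommutes with $\iota$. So the eigenspaces $\cF^+$ and $\cF^-$ have the same index. It is the sum, over $\xi>0$, of the indices of the Hermitian forms $B(R_\xi\eta,\bar\eta)$ on $R_\xi^{-1}\fp_\C$.

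For this form, $R_\xi^{-1}\fp_\C$ is the orthogonal complement of $\fk_\C$. Its index is therefore that of $B(R_\xi\eta,\bar\eta)$ on $\fg_\C$, minus that of $B(S_\xi\eta,\bar\eta)$ on $\fk_\C$. Both equal $4$ for large $\xi$. As $\xi$ decreases past $2\delta$, the second one drops by $1$. The first one changes only when $\xi$ passes $2|\theta_k|$ with $\theta_k$ real. It then changes by the sign of $B(\eta,\bar\eta)$ on the corresponding root space. This sign is positive if exactly one of $\mathbf v_l,\mathbf v_m$ is timelike, so it equals $-\sgn e_k$. Hence
$$\ind Q|_{\cF^+}=\ind Q|_{\cF^-}=\nu.$$

For $\Omega\in\fk$, put $\eta^\Omega_\xi=R_\xi^{-1}\Omega-S_\xi^{-1}\Omega=O(1/\xi)$. Then $R_\xi\eta_\xi^\Omega=-[P,S_\xi^{-1}\Omega]/(i\xi)$, so $\eta^\Omega\in\cF$. Moreover,
$$Q(\eta,\eta^\Omega)=B(\ev\eta,\Omega),\qquad\iota\eta^\Omega=-\eta^{\Omega^T},\qquad\ev\iota\eta=-(\ev\eta)^T.$$
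In particular, $\eta^\Omega$ is $Q$-orthogonal to $\cD$. Pairing $\xi$ with $-\xi$, we have $\sum_\xi(\xi/(\xi+2\theta)-1)=\varphi(\theta)$. Therefore
\begin{equation}\label{green}
Q(\eta^\Omega,\eta^\Omega)=\varphi(\delta)|\Omega_{12}|^2+\sum_k\varphi(\theta_k)\tr(\Pi_l\Omega\Pi_m\Omega).
\end{equation}
Adding a scalar matrix to $\Omega$ does not change the right side. Modulo scalars, a symmetric $\Omega$ is $\mathrm{diag}(0,iL)$ with $L$ real symmetric, and an antisymmetric one is $\mathrm{diag}(0,L)$ with $L$ real antisymmetric. In both cases \eqref{green} equals $h(L)$.

If $M$ is replaced by $tM$, then \eqref{green} is $\frac{t^2}{12}B([P,\Omega],[P,\Omega])+O(t^4)$. So $\Delta$ is a non-zero meromorphic function of $t$, and generic $M$ are dense.

The antisymmetric elements of $\fk$ form a line $\R\Omega$. For generic $M$ we get $\cF^+=\cD^+\oplus\R\eta^\Omega$. Thus $\ind Q|_{\cD^+}$ equals $\nu$ if $\Delta>0$, and $\nu-1$ if $\Delta<0$. We always have $\ind Q|_{\cD^-}\leq\nu$. If $\Delta<0$, Lemma~\ref{key} gives a negative vector in $\cF^-$ orthogonal to $\cD^-$, so $\ind Q|_{\cD^-}\leq\nu-1$.
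\end{proof}

\subsubsection{Proof of Lemma \ref{key}}\label{algebra}
From \eqref{weyl} and the definitions,
$$4\delta^2u_1^2u_2^2=-\prod_k\qq(\lambda_k),\qquad\det(\mathbf x_l,\mathbf x_m)=\frac{4\delta\theta_ku_1u_2}{\qq(\lambda_l)\qq(\lambda_m)},$$
$$\pp'(\lambda_l)\pp'(\lambda_m)=-4\theta_k^2\,\pp'(\lambda_k)=16\theta_k\,\theta_0\theta_1\theta_2.$$
It follows that $e_le_m\det(\mathbf x_l,\mathbf x_m)^2=e_k$. Hence $\Delta=\varphi(\delta)-\sum e_k\varphi(\theta_k)$. The identity $(x_1y_2+x_2y_1)^2=(x_1y_2-x_2y_1)^2+4x_1x_2y_1y_2$ gives
$$h\begin{pmatrix}0&1\\1&0\end{pmatrix}=\Delta-\frac{u_1^2u_2^2}4\,\Gamma,\qquad\Gamma=\frac{F(\theta_0)+F(\theta_1)+F(\theta_2)}{\theta_0\theta_1\theta_2}.$$
So the lemma holds whenever $\Gamma\geq0$.

\smallskip
{\it Case (III).} Up to a common sign, the $\theta_k$ are $x+iy$, $-x+iy$ and $-2iy$, with $y>0$. By the partial fraction expansion of $F$, the inequality $\Gamma\geq0$ is equivalent to
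$$\sum_{n\neq0}\frac1{(x-n\pi)^2+y^2}\geq\sum_{n\neq0}\frac1{n^2\pi^2+4y^2}.$$
Reducing $x$ modulo $\pi$ to $[-\frac\pi2,\frac\pi2]$ can only increase the omitted term on the left. So we may assume $|x|\leq\frac\pi2$. With $H=n^2\pi^2+x^2+y^2$, the terms $\pm n$ on the left add up to $2/(H-4n^2\pi^2x^2/H)$. It suffices to show that $x^2(1-4n^2\pi^2/H)\leq3y^2$. This is clear if $H\leq4n^2\pi^2$. Otherwise $x^2+y^2>3\pi^2$, so $y>|x|$, and it holds again.

\smallskip
{\it Reduction in the real cases.} Put $t_k=|\theta_k|$, $F_k=F(t_k)$ and $\ell_k=|e_k|t_k$. Let $\mathbf z(x)=(u_1(x-\mu_2),u_2(x-\mu_1))^T$. For symmetric $L$, the number $\mathbf z(x)^TL\mathbf z(x')/(4\delta u_1u_2)$ is a linear functional of the quadratic polynomial $(X-x)(X-x')$, and every functional arises in this way. Denote its value on $\qq$ by $\delta s$, and its value on $(X-\lambda_l)(X-\lambda_m)$ by $t_ks_k$. Then $s=-L_{12}$. Lagrange interpolation gives
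\begin{equation}\label{lagrange}
\qq(X)=\sum_ke_k(X-\lambda_l)(X-\lambda_m).
\end{equation}
Thus $s_0,s_1,s_2$ are arbitrary real numbers, and
\begin{align*}
h(L)&=\delta F(\delta)s^2-\ell_0F_0s_0^2+\ell_1F_1s_1^2+\ell_2F_2s_2^2,\qquad\delta s=\ell_0s_0-\ell_1s_1-\ell_2s_2,\\
\Delta&=\delta F(\delta)-\ell_0F_0+\ell_1F_1+\ell_2F_2.
\end{align*}
Suppose that $\Delta<0$ while $h\geq0$ on symmetric matrices. Then exactly one of the four coefficients is negative. Call $\delta,\ell_0,\ell_1,\ell_2$ their weights. The weight of the negative coefficient exceeds the sum of the other three. Otherwise we could satisfy the linear relation with its variable equal to $1$ and the others in $[-1,1]$, which would give $h\leq\Delta<0$.

Taking discriminants in \eqref{lagrange}, we obtain
\begin{equation}\label{disc}
\delta^2=\sum_k(e_k\theta_k)^2-2\sum_{k<l}e_k\theta_k\,e_l\theta_l.
\end{equation}

\smallskip
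{\it Case (II).} Here \eqref{disc} reads $\delta^2=(\ell_0+\ell_1+\ell_2)^2-4\ell_0\ell_1$. So $\ell_2+|\ell_0-\ell_1|\leq\delta\leq\ell_0+\ell_1+\ell_2$. No weight exceeds the sum of the others, which is a contradiction.

\smallskip
{\it Case (I).} Here $t_0=t_1+t_2$ and $e_0=1+|e_1|+|e_2|$, so $\ell_0>\ell_1+\ell_2$. Equation \eqref{disc} reads $\delta^2=(\ell_0-\ell_1-\ell_2)^2-4\ell_1\ell_2$. Hence $\ell_0\geq(\sqrt{\ell_1}+\sqrt{\ell_2})^2$, and $\ell_0$ is the largest weight. Consequently $F(\delta),F_0,F_1,F_2$ are all positive. Note that $\cot t_1+\cot t_2\neq0$, since $t_0\notin\pi\mathbb Z$.

Suppose that $\cot t_1+\cot t_2>0$. Then the residues $t_1',t_2'\in(0,\pi)$ of $t_1,t_2$ modulo $\pi$ satisfy $t_1'+t_2'<\pi$. The function $F$ is convex on $[0,\pi)$ and vanishes at $0$, so it is superadditive there. Therefore
$$\cot t_1+\cot t_2-\cot t_0\geq\frac1{t_1'}+\frac1{t_2'}-\frac1{t_1'+t_2'}\geq\frac1{t_1}+\frac1{t_2}-\frac1{t_0},$$
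because the middle expression decreases in each variable. This says that $F_0\geq F_1+F_2$. So $\Gamma\geq0$, which is a contradiction.

Suppose finally that $b_j=-\cot t_j$ satisfy $b_1+b_2>0$. The function $xy/(x+y)=\min_\tau(x\tau^2+y(1-\tau)^2)$ is superadditive on the half-plane $x+y>0$. By the addition formula for the cotangent,
$$F_0=\frac1{t_1+t_2}+\frac{b_1b_2-1}{b_1+b_2}<\frac{F_1F_2}{F_1+F_2}.$$
So $p=F_0/F_1$ and $q=F_0/F_2$ satisfy $p+q<1$. Put
$$X=\frac{\ell_0}{F_0}-\frac{\ell_1}{F_1}-\frac{\ell_2}{F_2}>0,\qquad Y=\ell_0F_0-\ell_1F_1-\ell_2F_2>\delta F(\delta).$$
Since $1-p\geq q/(p+q)$ and $1-q\geq p/(p+q)$, we have
\begin{align*}
pq(\delta^2-XY)&=\ell_0\ell_1q(1-p)^2+\ell_0\ell_2p(1-q)^2-\ell_1\ell_2(p+q)^2\\
&\geq\frac{\ell_0(\ell_1q^3+\ell_2p^3)}{(p+q)^2}-\ell_1\ell_2(p+q)^2.
\end{align*}
H\"older's inequality gives $(\sqrt{\ell_1}+\sqrt{\ell_2})^2(\ell_1q^3+\ell_2p^3)\geq\ell_1\ell_2(p+q)^3$. Hence $XY\leq\delta^2$. The choice $s_k=1/F_k$ now gives
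$$h=\frac{X^2F(\delta)}\delta-X<\frac X{\delta^2}(XY-\delta^2)\leq0.$$
This contradiction proves Lemma~\ref{key}.\qed

\subsubsection{Proof of (a) and (b)}
If $M$ is cyclic and $\Exp M\in\Sigma$, then a circle in $\U(2)$ fixes $\Exp M$ and moves the geodesic. This has two consequences. First, $M$ is a critical point. Second, the geodesic is not minimizing beyond $t=1$. Indeed, replacing its first part by a rotated copy would otherwise give a minimizer which is not analytic.

Small cyclic $M$ have $Q_M>0$, so they belong to $\cU$. It follows that $\cU$ is open. By \eqref{normal}, and since $t\cU\subseteq\cU$ for $0<t\leq1$, the quotient $\cU/\U(2)$ is connected. Lemmas~\ref{plus} and~\ref{index} give $Q_M\geq0$ for generic $M\in\cU$, and by continuity for all $M\in\cU$. Applying Lemma~\ref{kernel} to $(1+\epsilon)M$, we see that $\Exp$ is a local diffeomorphism on $\cU$.

Next we show that $\Exp:\cU\to\wSU(2,1)\setminus\Sigma$ is proper. For generic $M\in\cU$ we have $\nu\leq1$. Since $t_0=t_1+t_2$ in case (I) and $t_1=t_0+t_2$ in case (II), this implies in all three cases that
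\begin{equation}\label{bounds}
\delta<3\pi,\qquad|\re(\lambda_0-\lambda_1)|<6\pi.
\end{equation}
Let $g=\Exp M$ stay in a compact set. Then the matrix $e^M=ge^A$ is bounded, and so are the numbers $\im\lambda_k$. Write $e^{tM}\mathbf e=z(t)(1,\mathbf y(t))$ and $\mathbf v_0=(1,\mathbf y_0)$, so that $|\mathbf y(t)|<1$ and $|\mathbf y_0|\leq1$. From $\langle e^{tM}\mathbf e,\mathbf v_0\rangle=\langle\mathbf e,e^{-tM}\mathbf v_0\rangle$ we get
$$z(t)\big(1-\mathbf y_0^*\mathbf y(t)\big)=e^{it\bar\lambda_0}.$$
The second factor has positive real part. Hence $\im\log g_{00}$ differs by less than $\pi/2$ from
$$\re\lambda_0-\mu_0=\mu_1+\mu_2-\re\lambda_1-\lambda_2.$$
By this and \eqref{bounds}, all differences between the numbers $\re\lambda_k$, $\mu_1$ and $\mu_2$ are bounded. As $\sum\lambda_k=0$, the numbers themselves are bounded. So is $2(u_1^2+u_2^2)=\sum\mu_k^2-\sum\lambda_k^2$. By density, the preimage in $\cU$ of a compact set is bounded.

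Let $M$ be a limit of points of $\cU$, with $\Exp M\notin\Sigma$. Then $M$ is cyclic and $Q_M\geq0$. By Lemma~\ref{kernel}, no $tM$ with $0<t<1$ is critical. So $\Exp(tM)\notin\Sigma$, and $M\in\cU$. This proves properness.

The induced map $\cU/\U(2)\to(\wSU(2,1)\setminus\Sigma)/\U(2)$ is therefore a covering. It is bijective by Lemma~\ref{orbits}. Both actions are free, so $\Exp$ is a diffeomorphism on $\cU$.

A minimizer to a point outside $\Sigma$ has cyclic $M$, and does not meet $\Sigma$ for $t>0$. So $M\in\cU$, and (a) follows. By \eqref{bounds}, every ray leaves $\cU$. Together with the first paragraph, this gives (b).

\subsubsection{Proof of (c) and (d)}
Let $g(t)$ be a non-constant minimizer from the identity to a point of a planar subgroup $H$, with control $u(t)\in\C^2$. Write the first row of $g(t)$ as $(z,\mathbf r)$. Then
$$\dot z=\mathbf ru,\qquad\dot{\mathbf r}=zu^*,\qquad|\mathbf r|^2=|z|^2-1.$$
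By analyticity, $\mathbf r$ has finitely many zeros. Between two of them we can solve the same equations in $H$, with first row $(z,\mathbf r')$ and scalar control $\dot z/\mathbf r'$. This control has modulus at most $|u|$. At a zero of $\mathbf r$, the point of $H$ is determined by $\log z$, so the pieces join up. After a rotation, we obtain a horizontal curve in $H$ with the same endpoints as $g(t)$ and no greater length. This proves (c).

Since $g(t)$ is minimizing, the two lengths are equal. So $u^*$ is proportional to $\mathbf r$ wherever $\mathbf r\neq0$. Then the line $\C\mathbf r$ is locally constant, and by analyticity $u(t)$ stays in one complex line. Thus $g(t)$ lies in a planar subgroup. If $g(1)\notin K$, this subgroup is $H$, and the minimizer is unique, because the cut locus of $\wSU(1,1)$ is its vertical line \cite[Corollary 3]{GV}.

A minimizer to a point of $K\cap H\setminus\{1\}$ can be rotated inside $H$. A point of $\Sigma$ which lies in no planar subgroup is reached only by geodesics with cyclic $M$, and its stabilizer moves them. Together with (a), this proves (d).\qed

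\begin{thebibliography}{99}

\bibitem{ABB}
A.~Agrachev, D.~Barilari, U.~Boscain, {\it A comprehensive introduction to sub-Riemannian geometry}, Cambridge Studies in Adv. Math., 181. Cambridge Univ. Press, 2020.

\bibitem{ADS}
F.~Albertini, D.~D'Alessandro, B.~Sheller, {\it Sub-Riemannian geodesics on $SU(n)/S(U(n-1)\times U(1))$ and optimal control of three level quantum systems}, arXiv:1803.06687.

\bibitem{BGG}
R.~Beals, B.~Gaveau, P.~C.~Greiner, {\it Hamilton--Jacobi theory and the heat kernel on Heisenberg groups}, J. Math. Pures Appl. {\bf 79} (2000), 633--689.

\bibitem{Bim}
J.~Bimmermann, {\it On symplectic geometry of tangent bundles of Hermitian symmetric spaces}, preprint, 2024.

\bibitem{BR}
U.~Boscain, F.~Rossi, {\it Invariant Carnot--Caratheodory metrics on $S^3$, $SO(3)$, $SL(2)$, and lens spaces}, SIAM J. Control Optim. {\bf 47} (2008), no. 4, 1851--1878.

\bibitem{DS}
D.~D'Alessandro, B.~Sheller, {\it On K-P sub-Riemannian problems and their cut locus}, arXiv:1904.12063.

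\bibitem{DM}
L.~van den Dries, C.~Miller, {\it Geometric categories and o-minimal structures}, Duke Math. J. {\bf 84} (1996), 497--540.

\bibitem{GV}
E.~Grong, A.~Vasil'ev, {\it Sub-Riemannian and sub-Lorentzian geometry on $\SU(1,1)$ and on its universal cover}, J. Geom. Mech. {\bf 3} (2011), 225--260; arXiv:0910.0945.

\bibitem{Hel}
S.~Helgason, {\it Differential geometry, Lie groups, and symmetric spaces}, Academic Press, New York, 1978.

\bibitem{LR}
A.~Lerario, L.~Rizzi, {\it How many geodesics join two points on a contact sub-Riemannian manifold?}, J. Symplectic Geom. {\bf 15} (2017), 247--305.

\bibitem{Mon}
R.~Montgomery, {\it A tour of subriemannian geometries, their geodesics and applications}, Math. Surveys and Monographs, 91. Amer. Math. Soc., Providence, RI, 2002.

\bibitem{Moo}
C.~C.~Moore, {\it Compactifications of symmetric spaces II: the Cartan domains}, Amer. J. Math. {\bf 86} (1964), 358--378.

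\bibitem{RS}
L.~Rizzi, U.~Serres, {\it On the cut locus of free, step two Carnot groups}, Proc. Amer. Math. Soc. {\bf 145} (2017), 5341--5357.

\bibitem{W}
J.~Wang, {\it The subelliptic heat kernel on the anti-de Sitter spaces}, arXiv:1204.3642.

\end{thebibliography}
\end{document}
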